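\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\bar{\mathfrak p}}
\newcommand{\fP}{\mathfrak P}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fF}{\mathfrak F}
\newcommand{\cM}{\mathcal M}
\newcommand{\norm}{\operatorname{N}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
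\newcommand{\kzxz}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\begin{document}

\title[Roots of the Weber function]{Difference of roots of the Weber function and their CM value factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we factor the norm of $\omega_2(\tau_1)^{1/s}-\omega_2(\tau_2)^{1/s}$, where $\omega_2$ is the Weber function and $\tau_i=\frac{d_i+\sqrt{d_i}}2$. The formula holds for every positive integer $s$, every choice of the roots, and every pair of coprime negative fundamental discriminants $d_1\equiv d_2\equiv1\pmod 8$. The case $s=1$ is due to Roskam and to Yang and Yin. The case $s\mid24$, $3\nmid d_1d_2$ is the Yui--Zagier conjecture, proved by Li and Yang. When $s\nmid24$, the function $\omega_2^{1/s}$ belongs to a non-congruence subgroup. Our main tool is a theorem that Weber's class invariant of such a discriminant $d$ is never a perfect power in the Hilbert class field, unless $d=-7$.
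\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1985, Gross and Zagier \cite{GZ} determined the prime factorization of the norm of a difference of two singular moduli. Yui and Zagier \cite{YZ} later found experimentally similar formulas for the Weber function
$$
\omega_2(\tau)=2^{12}\frac{\Delta(2\tau)}{\Delta(\tau)}
$$
and for its $s$-th roots with $s\mid24$. We begin by recalling them.

In this paper a \emph{discriminant} is a negative fundamental discriminant $d\equiv1\pmod8$. Let $K=\Q(\sqrt d)$, with class number $h$ and Hilbert class field $H$. Represent an ideal class by $\fa=[a,\frac{b+\sqrt d}2]$ with $a>0$ odd, and put $\omega(\fa)=\omega_2(\frac{b+\sqrt d}{2a})$. This is a unit of $H$, and $-\omega(\fa)$ has a distinguished eighth root $g(\fa)\in H$ (see Section \ref{sect:Weber}). If $3\nmid d$, then $g(\fa)$ has a unique cube root $f(\fa)\in H$, which is the class invariant of \cite{YZ}.

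Let $d_1,d_2$ be coprime discriminants, with corresponding $K_i$, $h_i$, $H_i$ and ideals $\fa_i$. Put $D=d_1d_2$ and
$$
(N,\rho)=\begin{cases}(24,\ f(\fa_1)/f(\fa_2))&\text{if }3\nmid D,\\ (8,\ g(\fa_1)/g(\fa_2))&\text{if }3\mid D,\end{cases}
$$
so that $\rho^N=\omega(\fa_1)/\omega(\fa_2)$. For a prime $\ell$ with $(\frac D\ell)\ne-1$, let $\epsilon(\ell)=(\frac{d_i}\ell)$, where $\ell\nmid d_i$. Extend $\epsilon$ completely multiplicatively, and let $\fF(m)=\prod_{nn'=m}n^{\epsilon(n')}$. For $e\mid N$ define
\begin{equation}\label{eq:R}
R_e=\prod_{r\mid e}\ \prod_{\substack{a,m>0,\ a^2+16mr^2=D\\ m\equiv19(d_1+d_2-1)\ (\mathrm{mod}\ e/r)}}\fF(m)^{\kappa_e}.
\end{equation}
Here $\kappa_e=\frac12$ if $3\mid e$ and $d_1\equiv d_2\equiv2\pmod3$, and $\kappa_e=1$ otherwise. Every $m$ which occurs has $\epsilon(m)=-1$, and $\fF(m)$ is a power of a single prime $\le D/16$.

\begin{theorem}[Roskam \cite{Ro}, Yang--Yin \cite{YY}, Li--Yang \cite{LY}]\label{theo:known}
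Let $e\mid N$, and assume $e=1$ or $3\nmid D$. Then
\begin{equation}\label{eq:YZ}
\prod_{[\fa_1],[\fa_2]}|\rho^{N/e}-1|=R_e .
\end{equation}
\end{theorem}

For $e=1$ the left side is $|\norm(\omega(\fa_1)-\omega(\fa_2))|$, and this is \cite[Theorem 1.3]{YY} and \cite[Theorem 5]{Ro}. For $3\nmid D$ it is $\prod|f(\fa_1)^{24/e}-f(\fa_2)^{24/e}|$, and this is the main theorem of \cite{LY}.

For \emph{every} $s\ge1$, the function $\omega_2^{1/s}$ generates the function field of a modular curve of genus zero. Its group is a congruence subgroup only when $s\mid24$ (see \cite{YY16}). Our main result extends the formula to all $s$ and all roots, under exactly the hypotheses of \cite[Theorem 1.3]{YY}. Below, $\varphi$ and $\mu$ are the functions of Euler and M\"obius.

\begin{theorem}\label{theo:main}
Let $d_1,d_2$ be coprime discriminants, let $s\ge1$, and put $e=\gcd(s,N)$. Let $x_i$ be any $s$-th root of $\omega(\fa_i)$, and let $t\mid e$ be the order of the root of unity $(x_1/x_2)^{s/e}\rho^{-N/e}$. Then $x_1/x_2$ has degree $s\varphi(t)/e$ over $H_1H_2$, and
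$$
\frac{h_1h_2}{[\Q(x_1,x_2):\Q]}\log\left|\norm_{\Q(x_1,x_2)/\Q}(x_1-x_2)\right|
=\frac{e}{s\varphi(t)}\sum_{b\mid t}\mu(t/b)\log R_{e/b}.
$$
\end{theorem}

For example, let $(d_1,d_2)=(-7,-39)$. Then $R_1=3^4\cdot7^2\cdot17$, $R_2=3^2\cdot17$ and $R_4=R_8=3^2$. For $s=40$, the forty possible values of $x_1/x_2$ form four Galois orbits over $\Q(\omega(\fa_2))$, of sizes $5,5,10,20$. The norms of $1-x_1/x_2$ from $\Q(x_1/x_2)$ to $\Q$ have absolute values $3^2$, $1$, $17$ and $3^2\cdot7^2$ respectively.

The difficulty in Theorem \ref{theo:main} is to find the Galois orbits, since Shimura's reciprocity law does not apply when $s\nmid24$. If $\rho$ were a perfect power for some pair of discriminants, there would be more orbits, and $R_N$ would break into further factors. The next theorem is what rules this out. Put $\delta=\gcd(3,d)$, and let $u(\fa)=f(\fa)$ if $\delta=1$ and $u(\fa)=g(\fa)$ if $\delta=3$. In terms of Weber's function $\ff$, one has $u(\OO_K)=\pm(\sqrt2/\ff(\sqrt d))^\delta$.

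\begin{theorem}\label{theo:power}
Let $d\ne-7$ be a discriminant. Then neither $u(\fa)$ nor $-u(\fa)$ is a $p$-th power in $H$, for any prime $p$. Consequently, if $P_d$ is the minimal polynomial of $u(\fa)$, then $P_d(X^n)$ is irreducible over $\Q$ for all $n\ge1$.
\end{theorem}

The exception is necessary, as $u(\fa)=\pm1$ for $d=-7$.

Roskam's proof of Theorem \ref{theo:known} for $e=1$ follows the analytic method of \cite{GZ}, while \cite{YY} and \cite{LY} use Borcherds products and big CM values. Tsai and Ye \cite{TY} recently gave an arithmetic proof for $e=1$. Li, Yang and Ye \cite{LYY} treated the discriminants of the Weber class polynomials, and certain resultants for two orders of the same field. The Galois action on the class invariants was determined by Gee \cite{Gee}. All of these works concern congruence subgroups.

The idea of the proof of Theorem \ref{theo:power} is as follows. The prime $2$ splits in $K$, so the CM points lie on cycles of $2$-isogenies. Suppose that $u(\fa)$ is a $p$-th power with $p$ odd. Following the cycles modulo $p^2$, we show that either $p\ge2h-1$ or $2^{p-1}\equiv1\pmod{p^2}$. The second alternative is the congruence in Wieferich's criterion for Fermat's equation \cite{Wi}. This step uses a simple case of Stepanov's method for truncated logarithms (compare \cite{HB}). Next we bound the height of the $p$-th root from below in two ways. One uses the Frobenius at $2$, as in the work of Amoroso and Dvornicich \cite{AD}, and the other uses the conjugates near the cusp. These bounds contradict $p\ge2h-1$. Finally, a Wieferich prime is at least $1093$, and such primes are large enough to be excluded by an auxiliary polynomial, in the manner of the $G$-function method \cite{Bo}.

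The paper is organized as follows. In Section \ref{sect:Weber}, we review the class invariants and settle the case $p=2$. In Section \ref{sect:eight}, we prove \eqref{eq:YZ} for $3\mid D$. In Sections \ref{sect:local} and \ref{sect:height}, we prove Theorem \ref{theo:power} for odd $p$. In Section \ref{sect:main}, we deduce Theorem \ref{theo:main}.

\section{Weber class invariants}\label{sect:Weber}

\subsection{Weber functions and their CM values}

Write $q=e^{2\pi i\tau}$ and $\zeta_n=e^{2\pi i/n}$, and let
$$
\ff=q^{-\frac1{48}}\prod_{n\ge1}(1+q^{n-\frac12}),\quad
\ff_1=q^{-\frac1{48}}\prod_{n\ge1}(1-q^{n-\frac12}),\quad
\ff_2=\sqrt2\,q^{\frac1{24}}\prod_{n\ge1}(1+q^n).
$$
We use the following classical facts. One has $\ff^8=\ff_1^8+\ff_2^8$, $\ff\ff_1\ff_2=\sqrt2$ and $\ff(-1/\tau)=\ff(\tau)$, and $\ff^3$ has level $16$. The roots of $(X+16)^3=jX$ are $-\ff^{24}$, $\ff_1^{24}$ and $\ff_2^{24}=\omega_2$. They are the values of $2^{12}\Delta(\Lambda')/\Delta([\tau,1])$ at the sublattices $\Lambda'=[\tau+1,2]$, $[\tau,2]$ and $[2\tau,1]$.

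Put $\lambda=\ff_1^8/\ff^8$, which is $1$ minus the usual Legendre function. The curve $\C/[\tau,1]$ has the model $Y^2=X(X-1)(X-\lambda)$, in which $\frac12$ and $\frac\tau2$ correspond to $(0,0)$ and $(1,0)$. Landen's transformation is $\lambda(2\tau)=4\kappa/(1+\kappa)^2$, where $\kappa=\ff_1(\tau)^4/\ff(\tau)^4$.

\begin{lemma}\label{lem:char}
For $\gamma=\kzxz\alpha bc{*}\in\Gamma(2)$, one has $\ff(\gamma\tau)^3=\zeta_{16}^{\alpha(c-b)}\ff(\tau)^3$.
\end{lemma}

\begin{proof}
The function $\ff^3$ transforms by a character of $\Gamma(2)/\Gamma(16)$. Its values on $\kzxz1201$ and $\kzxz1021$ are $\zeta_8^{-1}$ and $\zeta_8$. Modulo $16$ one has $\gamma=\kzxz10{c/\alpha}1\diag(\alpha,\alpha^{-1})\kzxz1{b/\alpha}01$, so it suffices to show that the character is trivial on diagonal matrices. It is trivial on $\kzxz5221=\kzxz1201\kzxz1021$, hence on $\diag(5,5^{-1})$. It is also trivial on $-1$, and $5,-1$ generate $(\Z/16)^\times$.
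\end{proof}

So $\ff^3$ and $\lambda$ are functions on the modular curve which classifies elliptic curves $A$ with a decomposition $A[16]=C\oplus C'$ into cyclic groups. Here $\tau$ corresponds to $(\C/[\tau,1],\langle\frac1{16}\rangle,\langle\frac\tau{16}\rangle)$. Both functions have rational Fourier coefficients, so they are defined over $\Q$. Exchanging $C$ and $C'$ fixes $\ff^3$ and sends $\lambda$ to $1-\lambda$.

Write $2\OO_K=\fp\fq$ and $A_\fa=\C/\fa$. Define $g(\fa)$ and $\lambda(\fa)$ to be the values of $\ff^3$ and $\lambda$ at $(A_\fa,A_\fa[\fp^4],A_\fa[\fq^4])$. By the theory of complex multiplication they lie in $H$, the Artin symbol of $\mathfrak c$ acts on them by $\fa\mapsto\mathfrak c^{-1}\fa$, and
$$
\overline{g(\fa)}=g(\bar\fa),\qquad\overline{\lambda(\fa)}=1-\lambda(\bar\fa).
$$
If $3\nmid d$, the definition of $f(\fa)\in H$ in \cite{YZ}, applied to a form $[a,b,c]$ with $16\mid a$ and $16\mid c$, gives $f(\fa)^3=g(\fa)$. In this case $\zeta_3\notin H$. So in all cases $u$ obeys the same Galois relations as $g$.

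The number $\omega(\fa)$ belongs to the unique sublattice of index $2$ in $\fa$ which is not an ideal. Therefore
\begin{equation}\label{eq:omega}
-\omega(\fa)=g(\fa)^8=u(\fa)^{24/\delta}=\frac{16}{\lambda(\fa)(1-\lambda(\fa))}=\frac{64}{1-(2\lambda(\fa)-1)^2}.
\end{equation}
Passing from $\fa$ to $\fp\fa$ replaces $\tau$ by $\tau/2$. So $\lambda(\fp\fa)$ has a square root $\kappa(\fa)$ with
\begin{equation}\label{eq:Landen}
\lambda(\fa)=\frac{4\kappa(\fa)}{(1+\kappa(\fa))^2},\qquad\text{and hence}\qquad
\left(\frac{\lambda(\fa)}{\lambda(\fp\fa)}\right)^3=\left(\frac{g(\fp\fa)^2}{g(\fa)}\right)^8 .
\end{equation}
Let $o$ be the order of $[\fp]$, and write $\fp^o=(\varpi)$. Notice that $o=1$ only for $d=-7$, so $h>1$ for all other $d$. By \eqref{eq:Landen}, $\prod_{k=1}^og(\fp^k\fa)^8=1$. So the algebraic integer $g(\fa)$ is a unit, and $\omega(\fa)=-1$ for $d=-7$. The identity $\lambda^3\ff^{24}=\ff_1^{24}$ shows that $\lambda(\fa)^3g(\fa)^8=2^{12}\Delta(\fp\fa)/\Delta(\fa)$ is an algebraic integer, and that
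\begin{equation}\label{eq:cycle}
\prod_{k=1}^o\lambda(\fp^k\fa)^3=\bar\varpi^{12}.
\end{equation}
Thus $\lambda(\fa)$ is an algebraic integer which is a unit outside $\fq$. By \eqref{eq:omega}, $1-\lambda(\fa)$ is a unit outside $2$.

\subsection{The prime $2$}

Fix an embedding of $\bar\Q$ into $\bar\Q_2$. It sends each $H$ into the maximal unramified extension $\Q_2^{\rm ur}$.

\begin{lemma}\label{lem:two}
Let $U$ and $U'$ be the values of $-\omega$ at two different ideal classes, of the same or of different discriminants. Then $U\not\equiv U'\pmod2$. If $U/U'$ is a $16$-th power in $\Q_2^{\rm ur}$, then $1/U\equiv1+1/U'\pmod2$.
\end{lemma}

\begin{proof}
The curves $A_\fa$ are the canonical lifts of their ordinary reductions, so their $j$-invariants are distinct modulo $2$ (see \cite[Chapter 13]{La}). Since $j\equiv\omega^2\pmod2$, the first claim follows.

Let $\phi$ be the Frobenius. Name the primes of $K$ so that the embedding lies above $\fp$, and write $U=-\omega(\fp\fa)$, $\lambda=\lambda(\fp\fa)$. Then $\lambda$ is a unit, so $\lambda\equiv1+16/U\pmod{32}$ by \eqref{eq:omega}. Now \eqref{eq:Landen} gives
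$$
U^2/\phi(U)=(\phi(\lambda)/\lambda)^3\equiv1+16(U^{-1}+U^{-2})\pmod{32}.
$$
The same holds for $U'$. For any unit $z$ one has $z^2/\phi(z)\equiv1\pmod2$, so the $16$-th power of this quotient is $1$ modulo $32$. Hence the assumption implies $U^{-1}+U^{-2}\equiv U'^{-1}+U'^{-2}\pmod2$. So $1/U-1/U'$ is $0$ or $1$ modulo $2$, and it is not $0$.
\end{proof}

Take $U'=1$, which belongs to $d=-7$. We see that $-\omega(\fa)$ is not a $16$-th power when $d\ne-7$. By \eqref{eq:omega}, this proves Theorem \ref{theo:power} for $p=2$.

\section{The Yui--Zagier formula for the divisors of $8$}\label{sect:eight}

\begin{proposition}\label{prop:eight}
For all coprime discriminants $d_1,d_2$ and all $e\mid8$, one has
$$
\prod_{[\fa_1],[\fa_2]}|g(\fa_1)^{8/e}-g(\fa_2)^{8/e}|=R_e.
$$
Hence \eqref{eq:YZ} holds for all $e\mid N$, also when $3\mid D$.
\end{proposition}

We follow the algebraic method of \cite{GZ}, which is used for $e=1$ in \cite{TY}. Let $\mathcal X_a$ be the moduli stack over $\Z$ of elliptic curves $A$ with two actions $\iota_i:\OO_{K_i}\to\operatorname{End}(A)$ such that $\iota_1(\sqrt{d_1})\iota_2(\sqrt{d_2})$ has trace $2a$. We need the main theorem of Howard and Yang \cite{HY}, for isogenies of degree one. It says that $\mathcal X_a$ is empty unless $a$ is odd and $a^2<D$, that it has dimension zero, and that for such $a$
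\begin{equation}\label{eq:HY}
\deg\mathcal X_a:=\sum_\ell\log\ell\sum_{z\in\mathcal X_a(\Fb_\ell)}\frac{\operatorname{length}\OO^{\rm sh}_z}{|\operatorname{Aut}z|}=\log\fF\Big(\frac{D-a^2}4\Big).
\end{equation}
There are no points in characteristic $2$, since $2$ splits in $K_i$.

\begin{proof}[Proof of Proposition \ref{prop:eight}]
Let $L=H_1H_2$. The discriminants of $H_1$ and $H_2$ are coprime, so $\OO_L=\OO_{H_1}\otimes\OO_{H_2}$. Put $g_i=g(\OO_{K_i})$ and $\lambda_i=\lambda(\OO_{K_i})$, and let $\Pi$ be the product in the proposition. Then $\Pi^4=|\norm_{L/\Q}(g_1^{8/e}-g_2^{8/e})|$.

Let $\Sigma$ be the set of primes $\mathfrak L$ of $L$ which divide $g_1^{8/e}-g_2^{8/e}$. They are odd by Lemma \ref{lem:two}. For $\mathfrak L\in\Sigma$, \eqref{eq:omega} gives
$$
\ord_{\mathfrak L}(g_1^{8/e}-g_2^{8/e})=\ord_{\mathfrak L}(g_1^8-g_2^8)=\ord_{\mathfrak L}(\lambda_1-\lambda_2)+\ord_{\mathfrak L}(\lambda_1-1+\lambda_2).
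$$
The automorphism of $L$ which is trivial on $H_1$ and is complex conjugation on $H_2$ preserves $\Sigma$ and exchanges the last two terms. So
$$
\log\Pi=\frac12\sum_{\mathfrak L\in\Sigma}\ord_{\mathfrak L}(\lambda_1-\lambda_2)\log\norm(\mathfrak L).
$$
Elliptic curves with an $\OO_{K_i}$-action have coarse moduli space $\operatorname{Spec}\OO_{H_i}$ and automorphism group $\pm1$. Hence the part of $\coprod_a\mathcal X_a$ where $A[\fp_1]=A[\fp_2]$ and $A[\fq_1]=A[\fq_2]$ is a $\{\pm1\}$-gerbe over $\operatorname{Spec}\OO_L[\frac12]/(\lambda_1-\lambda_2)$. Thus $\log\Pi$ is the contribution to \eqref{eq:HY} of those points of this part at which $g_1^{8/e}=g_2^{8/e}$.

At a geometric point of $\mathcal X_a$, choose for $i=1,2$ a basis of the Tate module $T_2A$ consisting of generators of its $\fp_i$-part and its $\fq_i$-part. Normalize both bases to have the same Weil pairing, equal to the reduction of $\zeta_{16}$ at level $16$. Let $\gamma=\kzxz{*}bc{*}\in\SL_2(\Z_2)$ be the change of basis. The reduction of $g_i$ is the value of $\ff^3$ at the $i$-th basis. By Lemma \ref{lem:char}, the point contributes to $\log\Pi$ exactly when
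\begin{equation}\label{eq:bc}
b\equiv c\equiv0\pmod2\qquad\text{and}\qquad b\equiv c\pmod{2e}.
\end{equation}
In the $i$-th basis, $\sqrt{d_i}$ acts as $\diag(\sigma_i,-\sigma_i)$, where $\sigma_i\in\Z_2$ is its image in the completion at $\fp_i$. Taking the trace, we get
$$
a=\sigma_1\sigma_2(1+2bc),\qquad\frac{D-a^2}4=-Dbc(1+bc).
$$
So $bc$ depends only on $a$. If $a^2\equiv D\pmod{16}$, then $4\mid bc$ for exactly one of $\pm a$. Otherwise this holds for neither.

Fix $a$ with $4\mid bc$. Put $m_a=(D-a^2)/16$, and let $m'$ be its odd part. Divide $\mathcal X_a$ into $1+\ord_2(bc)$ pieces according to $\ord_2b$. When $b$ is even, the quotient by $A[\fp_1]=A[\fp_2]$ replaces $(b,c)$ by $(b/2,2c)$. This gives isomorphisms between consecutive pieces. Since $\fF(2^km')=\fF(m')^{k+1}$, each piece has degree $\log\fF(m')$ by \eqref{eq:HY}.

There are two ways to satisfy \eqref{eq:bc}. The first is that $2e$ divides both $b$ and $c$. This needs $e^2\mid m_a$, and these pieces have total degree $\log\fF(m_a/e^2)$. The second is that $b=2rb'$ and $c=2rc'$, where $r$ is a proper divisor of $e$ and $b',c'$ are units with $b'c'\equiv1\pmod{e/r}$. Since
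$$
m_a/r^2=-Db'c'(1+4r^2b'c')\equiv3b'c'\pmod{e/r},
$$
there is such a piece exactly when $m_a=r^2m$ with $m\equiv3\pmod{e/r}$. It is then unique and has degree $\log\fF(m)$. As $19(d_1+d_2-1)\equiv3\pmod8$, summing over $a$ gives $\Pi=R_e$.
\end{proof}

\section{Local conditions at an odd prime}\label{sect:local}

Let $p$ be an odd prime and let $\fP$ be a prime of $H$ above $p$. Let $\mathcal W$ be the ring of integers in the completed maximal unramified extension of $H_\fP$. The Legendre model makes $A_\fa$ an elliptic curve over $\mathcal W$ with an action of $\OO_K$. The points $(0,0)$ and $(1,0)$ generate $A_\fa[\fp]$ and $A_\fa[\fq]$.

\begin{lemma}\label{lem:path}
Assume $[\fa]\ne[\fb]$ and $\lambda(\fa)\equiv\lambda(\fb)\pmod{\fP^n}$ with $n\ge1$. Then there are $k,l\ge1$ such that
$$
\lambda(\fp^k\fa)\lambda(\fp^k\fb)\equiv1,\qquad(1-\lambda(\fq^l\fa))(1-\lambda(\fq^l\fb))\equiv1\pmod{\fP^n}.
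$$
\end{lemma}

\begin{proof}
Over $\mathcal W/\fP^n$ we have one curve $A$ with two actions $\iota,\iota'$ of $\OO_K$, which have the same $A[\fp]$ and the same $A[\fq]$. The two actions are different. Indeed, $A_\fb\cong\fb\fa^{-1}\otimes_{\OO_K}A_\fa$, so the $\OO_K$-linear homomorphisms between the special fibers form a module isomorphic to $\fb\fa^{-1}$, which is not free.

Suppose that $\iota$ and $\iota'$ had the same $A[\fq^k]$ for all $k$. Then $\iota(\bar\varpi)^k=\alpha_k\iota'(\bar\varpi)^k$ with $\alpha_k$ in the finite group $\operatorname{Aut}A$. Two of the $\alpha_k$ coincide, so $\iota(\bar\varpi^k)=\iota'(\bar\varpi^k)$ for some $k>0$. As $\bar\varpi^k\notin\Q$, this gives $\iota=\iota'$, a contradiction.

So there is a largest $k\ge1$ for which the two groups $A[\fq^k]$ agree. The quotient of $A$ by this group is the reduction of both $A_{\fp^k\fa}$ and $A_{\fp^k\fb}$. On it the two actions have the same $\fp$-torsion and different $\fq$-torsion. So the two Legendre models differ by exchanging $(1,0)$ and $(\lambda,0)$, which replaces $\lambda$ by $1/\lambda$. This is the first congruence. The second follows by exchanging $\fp$ and $\fq$.
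\end{proof}

\begin{proposition}\label{prop:local}
Assume that $d\ne-7$ and that $u(\fa)$ is a $p$-th power in $H$. Then
\begin{enumerate}
\item $p\nmid d$;
\item either $p\ge2h-1$, or $2^{p-1}\equiv1\pmod{p^2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Galois conjugation, $u(\fa)$ is a $p$-th power for every $\fa$.

(1) Suppose $p\mid d$. Then $\mathcal W/\fP^2=\Fb_p[\sqrt d]$ is the ring of dual numbers. In this ring $\lambda(\fa)\notin\Fb_p$. Otherwise the curve, and so all its endomorphisms, would come from $\Fb_p$, whereas $\sqrt d$ acts on the Lie algebra by $\sqrt d\notin\Fb_p$. On the other hand, $p$-th powers lie in $\Fb_p$, so $\lambda(\fa)(1-\lambda(\fa))\in\Fb_p$ by \eqref{eq:omega}. It follows that $\ord_\fP(2\lambda(\fa)-1)=1$ for all $\fa$.

Since $h>1$, Lemma \ref{lem:path} now gives $\frac14\equiv1\pmod\fP$, so $p=3$. Then $\ord_\fP(\omega(\fa)+1)=2$ by \eqref{eq:omega}. But a cube which is $1$ modulo $\fP$ is $1$ modulo $\fP^3$. So $-\omega(\fa)$ is not a cube, a contradiction.

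(2) Now $\mathcal W$ is the ring of Witt vectors of $\Fb_p$, with Frobenius $\phi$, and $\zeta_p\notin H$. Define the Fermat quotient $Q:\mathcal W^\times\to\Fb_p$ by
$$
\phi(z)\equiv z^p(1+pQ(z))\pmod{p^2}.
$$
It is a homomorphism, so it kills $p$-th powers, and $Q(1+pz)=z^p$. We assume $2^{p-1}\not\equiv1\pmod{p^2}$, that is, $Q(2)\ne0$.

By \eqref{eq:Landen}, $\lambda(\fa)/\lambda(\fp\fa)$ is a $p$-th power in $H$. This is clear for $p\ge5$. For $p=3$ one has $\delta=1$, and the quotient equals $(u(\fp\fa)^2/u(\fa))^8$. Every cube root of unity in $H$ is also a $p$-th power. So \eqref{eq:cycle} gives
$$
\lambda(\fa)^o\in\bar\varpi^4H^{\times p}.
$$
If $p\mid o$, then $\bar\varpi^4$ has a $p$-th root in $H$. It is unique, so it lies in $K$. Then $\fq^{4o/p}$ is principal, which is false. Hence $p\nmid o$, and $c=Q(\lambda(\fa))=4Q(\bar\varpi)/o$ does not depend on $\fa$. By \eqref{eq:omega}, $Q(1-\lambda(\fa))=4Q(2)-c$.

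We claim that the $h$ numbers $\lambda(\fa)$ are distinct modulo $p$. If two of them were congruent modulo $p$, they would be congruent modulo $p^2$, since they have the same Fermat quotient. Lemma \ref{lem:path} with $n=2$ would then give $2c=0$ and $2(4Q(2)-c)=0$, contrary to $Q(2)\ne0$.

So the numbers $\kappa=\kappa(\fa)$ are distinct modulo $p$ as well. By \eqref{eq:Landen} and $\kappa^2=\lambda(\fp\fa)$, the quotients $c_0=Q(\kappa)$ and $c_\pm=Q(1\pm\kappa)$ do not depend on $\fa$. The identities $\phi(1\pm\kappa)=1\pm\phi(\kappa)$ say that $\kappa$ is a root modulo $p$ of both polynomials
$$
F_\pm(X)=\frac{(1\pm X)^p-1\mp X^p}p+c_\pm(1\pm X)^p\mp c_0X^p\in\Fb_p[X].
$$
One has $(1\pm X)F_\pm'=\pm(1-X^{p-1})$. So $F=(1+X)F_++(1-X)F_-$ satisfies $F'=F_+-F_-$ and $F''(0)=2$. Thus $F$ is a non-zero polynomial of degree at most $p+1$ with at least $h$ multiple roots, and $2h\le p+1$.
\end{proof}

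Recall that the smallest prime with $2^{p-1}\equiv1\pmod{p^2}$ is $1093$ \cite{Me}.

\section{Heights and the proof of Theorem \ref{theo:power}}\label{sect:height}

In this section we assume that $d\ne-7$ and $u(\fa)=v(\fa)^p$, with $p$ an odd prime and $v(\fa)\in H$, and we derive a contradiction. By Proposition \ref{prop:local}, $p\nmid d$. So $v(\fa)$ is unique, and it obeys the same Galois relations as $u(\fa)$.

\subsection{Three inequalities}

Put $y=\sqrt{|d|}/2$, and let $\fb$ run through the primitive integral ideals of odd norm less than $y$. Define
$$
S=\sum_\fb\max\Big(0,\frac1{\norm(\fb)}-\frac{1.32}y\Big),\qquad
\cM=\sum_{[\fa]}\log^+|u(\fa)|=\sum_{[\fa]}\log^+|u(\fa)^{-1}|.
$$
The two sums for $\cM$ agree because $u(\fa)$ is a unit. For $T\ge1$ let $\nu(T)=1+2\lfloor\log_2T\rfloor$.

\begin{lemma}\label{lem:count}
One has $\cM\le\pi\delta yS/12$ and $h\ge\sum_\fb\nu(y/\norm(\fb))$.
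\end{lemma}

\begin{proof}
Let $\tau$ be the reduced point of a class, with leading coefficient $a$ and imaginary part $T=y/a\ge\sqrt3/2$. If $a$ is even, then $|u|^{1/\delta}$ is $|\ff(\tau)|$ or $|\ff_1(\tau)|$. Its logarithm is at least $\pi T/24-0.07>0$. If $a$ is odd, then $|u|^{1/\delta}=|\ff_2(\tau)|$, and
$$
-\log|\ff_2(\tau)|\le\frac{\pi T}{12}-\frac{\log2}2+1.01e^{-2\pi T}.
$$
This is negative for $T\le1.2$, and at most $\frac\pi{12}(T-1.32)$ for $T\ge1.2$. The first claim follows. For the second, each $\fb$ gives $\nu(y/\norm(\fb))$ primitive ideals $\fb\fp^k$, $\fb\fq^k$ of norm less than $y$. Such ideals are reduced, hence pairwise inequivalent.
\end{proof}

\begin{lemma}\label{lem:Frob}
One has $hp\log(2\delta)\le24\cM$. In particular $hp\le2\pi\delta yS/\log(2\delta)$.
\end{lemma}

\begin{proof}
Let $\beta=v(\fp)^2/v(\OO_K)$. The Frobenius at $\fp$ sends $v(\fp)$ to $v(\OO_K)$. So $\beta\equiv1\pmod\fp$, and $\beta^8\equiv1\pmod{\fp^4}$.

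Suppose $\delta=3$, so that $p\ge5$, and let $\fP$ be a prime of $H$ above $3$. The reduction of $A_\fa$ is supersingular, so $\lambda(\fa)\equiv-1\pmod\fP$. Then $u(\fa)^8\equiv1\pmod{\fP^2}$ by \eqref{eq:omega}. The prime of $K$ above $3$ has order at most $2$ in the class group, so the order of $(\OO_H/\fP^2)^\times$ divides $72$. Hence $v(\fa)^8\equiv1\pmod3$.

In both cases, $\delta\fp^4$ divides $\beta^8-1$. If $\beta^8=1$, then $|u(\fa)|=|u(\fp\fa)|^2$ for all $\fa$, and so all $|u(\fa)|=1$. This is false, since $|\omega(\OO_K)|\le2^{12}e^{-\pi\sqrt{15}}<1$. Taking the norm from $H$ to $\Q$, we get
$$
(16\delta^2)^h\le|\norm(\beta^8-1)|\le4^h\exp(48\cM/p).\qedhere
$$
\end{proof}

This already settles the discriminants with $\delta=1$, $y<4$ and those with $\delta=3$, $y<8$. They are listed below. The upper bounds come from Lemma \ref{lem:Frob}, and they show that $p<1093$. The lower bounds then come from Proposition \ref{prop:local}. In the last column we use $yS\le6.68+1.35+2\cdot0.28$.
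$$
\begin{array}{c|cccc|cccc}
-d&23&31&47&55&15&39&87&111,159,183,231,255\\ \hline
h&3&3&5&4&2&4&6&\ge8\\
hp\le&10&14&20&22&7&20&38&91\\
hp\ge&15&15&45&28&14&28&66&120
\end{array}
$$
From now on we assume $y\ge4$, and $y\ge8$ if $\delta=3$. Then $h\ge5$, and so $p\ge11$.

Define $\theta$ by
\begin{equation}\label{eq:theta}
h\log2+6\cM/p=\theta\pi y/4 .
\end{equation}
Lemmas \ref{lem:count} and \ref{lem:Frob} give
\begin{equation}\label{eq:upper}
\theta p\le C_\delta S,\qquad C_1=10,\quad C_3=15.3 .
\end{equation}

To bound $\theta$ from below, we use the real units
$$
w_k=\left|\frac{v(\fp^{k+1})^2}{v(\fp^k)}\right|^2=\frac{v(\fp^{k+1})^2v(\fq^{k+1})^2}{v(\fp^k)v(\fq^k)}\qquad(k\ge1).
$$
They lie in the field $H\cap\R$ of degree $h$. As $\sigma$ runs through its embeddings,
\begin{equation}\label{eq:wheight}
\sum_\sigma\log^+|\sigma w_k|\le6\cM/p .
\end{equation}
Define $\Theta\in1+z\Z[[z]]$ by $\Theta(e^{\pi i\tau})=\ff(\tau)^2/\ff(2\tau)$. Then $\Theta(e^{\pi i\tau})^8=\lambda(2\tau)/\lambda(\tau)$, as in \eqref{eq:Landen}. The product expansion of $\ff$ gives
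\begin{equation}\label{eq:logTheta}
\log\Theta(z)=2\sum_{n\text{ odd}}\Big(\sum_{l\mid n}\frac1l\Big)(z^n-z^{2n}),\qquad|\log\Theta(z)-2z|\le\sum_{n\ge2}n|z|^n .
\end{equation}
Given $n\ge1$, write $\fp^{n+2}=[\tau_0,2^{n+2}]$ with $\tau_0=\frac{b+\sqrt d}2$ and $b$ odd. For $1\le k\le n+1$ and $\tau=\tau_0/2^k$, the lattice $[\tau,1]$ is homothetic to $\fp^k$, and its multiples by $\fp$ and $\fq$ are $[\tau,2]$ and $[2\tau,1]$. So $|u(\fp^k)|=|\ff(\tau_0/2^k)|^\delta$, and
\begin{equation}\label{eq:w}
w_k=\big|\Theta(e^{\pi i\tau_0/2^{k+1}})\big|^{2\delta/p}\qquad(1\le k\le n).
\end{equation}

\begin{lemma}\label{lem:cusp}
One has $\theta\ge1$.
\end{lemma}

\begin{proof}
Let $z=e^{\pi i\tau_0/4}=\zeta_{16}^be^{-\pi y/4}$. Then $|z|\le e^{-\pi}$, and $0.76|z|\le|2\operatorname{Re}z|\le1.85|z|$. By \eqref{eq:logTheta}, $|\log\Theta(z)-2z|\le0.1|z|$. As $\delta/p\le3/11$, we get $0<|\log w_1|\le1.1|z|$, and so $0<|w_1-1|\le2|z|$. Now \eqref{eq:wheight} gives
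$$
1\le|\norm(w_1-1)|\le2^h\exp(6\cM/p-\pi y/4).\qedhere
$$
\end{proof}

\subsection{The primes $p<1093$}

We compare $C_\delta S$ with the lower bound for $h$ in Lemma \ref{lem:count}, term by term. Let $\norm(\fb)\ge3$ and $T=y/\norm(\fb)$. Then $\fb$ contributes at most $5.1\max(0,1-1.32/T)$ to $C_\delta S$, and this is less than $2\nu(T)$.

If $\delta=1$, the unit ideal contributes $10(1-1.32/y)$. This is less than $9$ for $4\le y<8$ and less than $10$ for $y\ge8$. So it is less than $2\nu(y)-1$.

If $\delta=3$, the two ideals of norms $1$ and $3$ together contribute $15.3(4/3-2.64/y)$. This is less than $19$ for $8\le y<12$ and less than $23$ for $y\ge12$. So it is less than $2\nu(y)+2\nu(y/3)-1$.

In both cases $C_\delta S<2h-1$. By \eqref{eq:upper} and Lemma \ref{lem:cusp}, $p<2h-1$. For $p<1093$ this contradicts Proposition \ref{prop:local}.

\subsection{The primes $p\ge1093$}

Choose $n\ge2$ with $2^{n-2}\le\theta<2^{n-1}$. We will replace $w_1-1$ in the proof of Lemma \ref{lem:cusp} by a polynomial in $w_1,\dots,w_n$. To show that its value is not zero, we need $h$ to be large.

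\begin{lemma}\label{lem:large}
One has $h>6n(32p)^n$ and $y>2^{14n}$.
\end{lemma}

\begin{proof}
Put $l=\log h$. There are at most $h$ ideals $\fb$, so those of norm greater than $h$ contribute at most $1$ to $S$. The number of ideals of a given norm is at most the number of its divisors. For a positive decreasing function $\psi$ on $[1,X]$, the sum of $\psi(a)$ over odd $a\le X$ is at most $\psi(1)+\frac12\int_1^X\psi$. For the sum over $a$ prime to $6$, one may replace $\frac12$ by $\frac13$. Applying this twice, we get
\begin{align*}
S&\le1+\sum_{\substack{aa'\le h\\ aa'\text{ odd}}}\frac1{aa'}\le2+l+\frac{l^2}8=\frac{(l+4)^2}8&&\text{if }\delta=1,\\
S&\le1+\frac43\sum_{\substack{aa'\le h\\(aa',6)=1}}\frac1{aa'}\le1+\frac43\Big(1+\frac{2l}3+\frac{l^2}{18}\Big)\le\frac{2(l+6)^2}{27}&&\text{if }\delta=3.
\end{align*}
In both cases \eqref{eq:upper} gives $(l+6)^2\ge0.8\,\theta p$. So the first claim follows from
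$$
2^{(n-2)/2}\sqrt{0.8p}>6+\log(6n)+n\log(32p).
$$
It suffices to check this for $p=1093$, since the right side divided by $\sqrt p$ decreases in $p$. The two sides are $29.57\ldots$ and $29.40\ldots$ for $n=2$, and $41.8\ldots$ and $40.2\ldots$ for $n=3$. From then on, each step in $n$ multiplies the right side by at most $4/3<\sqrt2$. Finally, \eqref{eq:theta} gives $y>2^{-n}h>2^{14n}$.
\end{proof}

With $b$ as in \eqref{eq:w}, put $\zeta=\zeta_{2^{n+3}}^b$ and $x_0=\exp(-\pi y/2^{n+1})$. Define power series with constant term $1$ by
$$
W_k(x)=\Big(\Theta\big((\zeta x)^{2^{n-k}}\big)\,\Theta\big((\zeta^{-1}x)^{2^{n-k}}\big)\Big)^{\delta/p}\in\Q(\zeta)[[x]]\qquad(1\le k\le n).
$$
Then $W_k(x_0)=w_k$. For $\mathbf m\in\{0,\dots,p-1\}^n$ write $W^{\mathbf m}=\prod_kW_k^{m_k}$, and put
$$
M=\lfloor1.1\cdot4^{n-1}np\rfloor .
$$

\begin{lemma}\label{lem:aux}
There is a non-zero series $G=\sum_{\mathbf m}c_{\mathbf m}W^{\mathbf m}$ with $c_{\mathbf m}\in\Z$ and $\sum|c_{\mathbf m}|\le2^{np}$, such that $|G(x_0)|\le2^{np}e^{26}(2x_0)^M$.
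\end{lemma}

\begin{proof}
We first show that the $W^{\mathbf m}$ are linearly independent. Let $\OO'$ be the ring of integers of $\Q_p(\zeta,\zeta_p)$. Let $\mathbf m\ne0$, and let $k$ be the largest index with $m_k\ne0$. The coefficient of $x^{2^{n-k}}$ in $(W^{\mathbf m})^p\in\OO'[[x]]$ is $2\delta m_k(\zeta'+\zeta'^{-1})$, where $\zeta'$ is a root of unity of order $2^{k+3}$. This is a unit. So the reduction of $(W^{\mathbf m})^p$ is not a series in $x^p$. As $\OO'[[x]]$ is integrally closed, $(W^{\mathbf m})^p$ is not a $p$-th power in its fraction field. The independence follows by Kummer theory.

For $|z|\le\frac12$, \eqref{eq:logTheta} gives $|\log\Theta(z)|\le5|z|$. So $|\log W^{\mathbf m}(x)|\le30\sum_{k\ge0}2^{-2^k}<25$ for $|x|\le\frac12$. By Cauchy's inequality, the coefficient of $x^i$ in $W^{\mathbf m}$ and all its conjugates are at most $e^{25}2^i$ in absolute value. By the binomial series, this coefficient becomes an algebraic integer after multiplication by $p^{i+\ord_p(i!)}\le(1.01p)^i$. It is fixed by $\zeta\mapsto\zeta^{-1}$ and is multiplied by $(-1)^i$ under $\zeta\mapsto-\zeta$. So it lies in a $\Q$-subspace of $\Q(\zeta)$ of dimension $2^n$ which depends only on $i$.

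Such a subspace contains at most $(2B+1)^{2^n}$ algebraic integers whose conjugates are all bounded by $B$. Indeed, the open balls of radius $\frac12$ around them, for the maximum over the conjugates, are disjoint.

Now let the $c_{\mathbf m}$ run through the integers in $[0,2^{np}/p^n]$. The logarithm of the number of choices is at least $0.686\,np^{n+1}$. The logarithm of the number of possible values of $\sum c_{\mathbf m}W^{\mathbf m}$ modulo $x^M$ is at most
$$
2^n\sum_{0\le i<M}\log\big(3\cdot2^{np}e^{25}(2.02p)^i\big)\le2^nM^2\Big(0.18+\frac{\log(2.02p)}2\Big)\le1.41\cdot32^{n-1}n^2p^2\log p .
$$
This is smaller, because $(p/32)^{n-1}>2.1\,n\log p$ for $n\ge2$ and $p\ge1093$. So two choices agree modulo $x^M$. Their difference $G$ is non-zero, and $|G(x_0)|\le2^{np}e^{25}\sum_{i\ge M}(2x_0)^i$. The lemma follows since $x_0<\frac14$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
One has $G(x_0)\ne0$.
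\end{lemma}

\begin{proof}
Write $\zeta x=e^{\pi i\tau/2^{n+1}}$, so that $x_0$ corresponds to $\tau_0$. Then
$$
W_k^{8p}=\left(\frac{\lambda(\tau/2^k)\,\lambda((\tau-b)/2^k)}{\lambda(\tau/2^{k+1})\,\lambda((\tau-b)/2^{k+1})}\right)^\delta .
$$
The four functions on the right are invariant under the intersection of $\Gamma^0(2^{n+2})$ with its conjugate by $\kzxz1b01$. Since $b$ is odd, this group has index $6\cdot4^{n+1}$ in $\SL_2(\Z)$. So each of the four has degree $4^{n+1}$ on its modular curve, and $W_k^{8p}$ has degree at most $48\cdot4^n$. Adjoining $W_1,\dots,W_n$ gives a cover of degree at most $(8p)^n$. On this cover each $W_k$ has degree at most $48\cdot4^n(8p)^{n-1}$, so $G$ has degree at most $6n(32p)^n$.

The field $\Q(\zeta)(j,W_1,\dots,W_n)\subset\Q(\zeta)((x))$ is the function field of a geometrically irreducible curve over $\Q(\zeta)$. By the above and Lemma \ref{lem:large}, $G$ is a non-zero function of degree less than $h$ on it. Evaluation at $x_0$ defines a closed point whose residue field contains $j(\tau_0)$. As $H$ is unramified at $2$, this point has degree at least $h$ over $\Q(\zeta)$. So it is not a zero of $G$.
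\end{proof}

Thus $G(x_0)=\sum c_{\mathbf m}\prod_kw_k^{m_k}$ is a non-zero algebraic integer of $H\cap\R$. Each of its conjugates is bounded by $2^{np}\prod_k\max(1,|\sigma w_k|)^p$. We use Lemma \ref{lem:aux} at the identity embedding, and \eqref{eq:wheight} and \eqref{eq:theta} at the others. This gives
$$
0\le\log|\norm(G(x_0))|\le26+M\log2-\frac{M\pi y}{2^{n+1}}+\frac{np\,\theta\pi y}4 .
$$
Since $\theta<2^{n-1}$ and $M\ge1.09\cdot4^{n-1}np$, the right side is at most $26+M(\log2-0.08\pi y/2^{n+1})$. This is negative by Lemma \ref{lem:large}, a contradiction.

So $u(\fa)$ is not a $p$-th power for any odd prime $p$, and neither is $-u(\fa)$. The case $p=2$ was done in Section \ref{sect:Weber}. Finally, recall Capelli's theorem: $X^n-\alpha$ is irreducible over a field $k$ unless $\alpha\in k^p$ for some prime $p\mid n$, or $4\mid n$ and $\alpha\in-4k^4$. So $X^n-u(\fa)$ is irreducible over $\Q(u(\fa))$, and $P_d(X^n)$ is irreducible over $\Q$. This proves Theorem \ref{theo:power}. \qed

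\section{The factorization formula for all roots}\label{sect:main}

Let $L=H_1H_2$ as before. Then $\Gal(L/\Q)=\Gal(H_1/\Q)\times\Gal(H_2/\Q)$. All ramification indices of $L/\Q$ are at most $2$, and the primes dividing $N$ are unramified.

\begin{lemma}\label{lem:rho}
For no prime $p$ is $\rho$ a $p$-th power in $L(\zeta_{24p})$.
\end{lemma}

\begin{proof}
Suppose that it is. By Galois conjugation this then holds for all pairs $([\fa_1],[\fa_2])$.

Let $p=2$. Then $\rho$ is a square in $\Q_2^{\rm ur}(\zeta_{16})$, whose quadratic subextensions are generated by $\sqrt{-1}$ and $\sqrt{\pm2}$. As $\rho$ is a unit, $\rho$ or $-\rho$ is a square in $\Q_2^{\rm ur}$. So $\rho^N=\omega(\fa_1)/\omega(\fa_2)$ is a $16$-th power there. By Lemma \ref{lem:two}, each of $[\fa_1]$ and $[\fa_2]$ determines the other. So $h_1=h_2=1$ and $d_1=d_2=-7$, which is impossible.

Let $p$ be odd. Take $\fa_i=\OO_{K_i}$, so that $\rho$ is real. Since $L(\zeta_{24p})$ is abelian over $L\cap\R$, the real $p$-th root of $\rho$ generates a Galois extension of $L\cap\R$. This extension is real, so it is trivial, and $\rho\in L^{\times p}$. Write $\rho=\rho_1/\rho_2$ with $\rho_i\in H_i$ as in the definition of $\rho$.

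Suppose first that $p=3$ divides $D$, say $3\mid d_1$. Then $\rho_2=f(\fa_2)^3$, so $\rho_1=u(\fa_1)$ is a cube in $L$. By genus theory $\zeta_3\in H_1$. By Theorem \ref{theo:power}, $\rho_1^{1/3}$ therefore generates a cyclic cubic extension of $H_1$ inside $L$. But $\Gal(L/H_1)\cong\Gal(H_2/\Q)$ is generated by involutions, so it has no quotient of order $3$.

In the remaining cases $\zeta_p\notin L$. The common class of $\rho_1$ and $\rho_2$ in $L^\times/L^{\times p}$ is fixed by both factors of $\Gal(L/\Q)$. By Hilbert's Theorem 90 it is the class of a rational number. As $\rho_i$ is a unit and the ramification indices are prime to $p$, this number is a $p$-th power. So $\rho_i$ has a $p$-th root in $L$. The root is unique, so it lies in $H_i$. Here $\rho_i=u(\fa_i)$, or else $\rho_i=u(\fa_i)^3$ and $p\ne3$. By Theorem \ref{theo:power} we get $d_1=d_2=-7$ again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
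Put $n=s/e$ and $\xi=x_1/x_2$. Then $\xi^n=\zeta\rho^{N/e}$, where $\zeta$ has order $t$. The primes dividing $t$ are unramified in $L$, so $[L(\zeta):L]=\varphi(t)$.

Suppose that $X^n-\zeta\rho^{N/e}$ is reducible over $L(\zeta)$. By Capelli's theorem, $\zeta\rho^{N/e}$ is a $p$-th power in $L(\zeta_{24})$ for some prime $p\mid n$. Since $\gcd(n,N/e)=1$, it follows that $\rho$ is a $p$-th power in $L(\zeta_{24p})$. This contradicts Lemma \ref{lem:rho}. So $[L(\xi):L]=n\varphi(t)$, and
$$
\norm_{L(\xi)/L}(1-\xi)=\norm_{L(\zeta)/L}(1-\zeta\rho^{N/e})=\pm\prod_{b\mid t}(\rho^{Nb/e}-1)^{\mu(t/b)}.
$$
By Theorem \ref{theo:known} and Proposition \ref{prop:eight}, $|\norm_{L/\Q}(\rho^{Nb/e}-1)|=R_{e/b}^4$. As $[L:\Q]=4h_1h_2$, we obtain
$$
\frac{\log|\norm_{L(\xi)/\Q}(1-\xi)|}{[L(\xi):\Q]}=\frac1{n\varphi(t)h_1h_2}\sum_{b\mid t}\mu(t/b)\log R_{e/b}.
$$
The left side does not depend on the number field in which the norm is taken. It is also unchanged when $1-\xi$ is multiplied by the unit $-x_2$, and this product is $x_1-x_2$.
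\end{proof}

\begin{remark}
The formula of Li and Yang is needed only when $3\mid e$, and the proof of Theorem \ref{theo:power} does not use any factorization formula. The splitting of $2$ is used throughout. We have not treated non-maximal orders, or fields with $d\not\equiv1\pmod8$.
\end{remark}

\end{document}
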